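\documentclass[12pt]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[round]{natbib}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{definition}
\newtheorem{rmk}{Remark}[section]
\DeclareMathOperator{\spec}{sp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\coh}{coh}
\newcommand{\E}{\mathbb E}
\newcommand{\pr}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\Kf}{K_{\mathrm{free}}}
\newcommand{\cS}{\mathcal S}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\allowdisplaybreaks

\begin{document}

\title{Spectral Approximation for Random Matrices with Size-Dependent Kernels
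and the Second Eigenvalue of Random Geometric Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We locate the spectrum of the matrix $(k(X_i,X_m))_{i\ne m}$ formed from independent
observations, when the kernel may depend on the sample size and on the pair of indices.
One-sample, weighted and two-sample kernel matrices are all of this form.
Under a condition on small submatrices of the kernel and of its contractions, every eigenvalue
lies near the spectrum of an explicit deterministic operator.
The kernel need not be smooth or positive definite, and no part of its eigenfunction expansion
has to dominate. For homogeneous kernels with growing multiplicities the approximation is two-sided.
As the main application, we determine to first order the second eigenvalue of the random geometric
graph on $\mathbb S^{d-1}$ with edge probability $p\le1/2$, whenever $d\to\infty$ and
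$np/\log n\to\infty$. For $p\to0$, it equals $(2+o(1))\sqrt{np}$ if and only if
$d\ge(2-o(1))\,np\log(1/p)$.
\end{abstract}

\section{Introduction}\label{sec:intro}

Many methods in statistics and network analysis begin with a matrix that records a similarity
$k(X_i,X_m)$ for each pair of observations. Kernel principal components, random feature regression
and spectral embedding of latent space graphs are examples. To interpret a large eigenvalue of such
a matrix, one needs to know where the eigenvalues created by sampling noise end.
The difficulty is that about $n^2/2$ entries are generated by only $n$ independent observations.
The sharp inequalities of \citet{BBvH} and \citet{BvH}, which concern Gaussian matrices and sums of
small independent matrices, therefore do not apply directly.

For a fixed kernel, \citet{KG} showed that the rescaled spectrum converges to that of the integral
operator. Noise survives in the limit when the kernel changes with $n$.
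For inner-product kernels in dimension $d\asymp n$, the limiting eigenvalue distribution was found by
\citet{EK}, \citet{CS} and \citet{DV}. The regime $n\asymp d^\ell$ was treated by \citet{LY} and
\citet{DLMY}.

For extreme eigenvalues, the works closest to ours are \citet{FM}, for $n\asymp d$, and \citet{KNH},
for polynomial scalings. \citet{BP} consider two-sample matrices in the proportional regime.
These papers identify the exact edge. They do so by expanding a link function in polynomials and
counting walks, and they tie $d$ to a power of $n$.
Decoupling applies to general kernels \citep{KRM}, but loses constants and logarithmic factors.

A basic case left between these approaches is the sparse random geometric graph \citep{DGLU,BDER}.
Here $X_1,\dots,X_n$ are uniform on $\mathbb S^{d-1}$, and two vertices are joined when their inner
product exceeds the level $\tau$ that makes the edge probability $p$.
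As $p\to0$, the polynomials of any fixed degree carry a vanishing share of the variance of this kernel.
\citet{LMSY} bounded the second eigenvalue by a geometric term of order $np\tau$ plus $\sqrt{np}$
times a power of $\log n$, and used the bound to construct high-dimensional expanders.
\citet{CZ} extended that bound and proved a semicircle law, and \citet{FZ} reduced the second term to
$\sqrt{np\log n}$. To our knowledge, it has remained open whether the logarithm can be removed,
what the constant is, and at which dimension the geometry separates from the noise.

This paper answers these questions through a general theorem on kernel matrices.
Theorem~\ref{thm:main} gives a nonasymptotic bound on the distance from each eigenvalue to the
spectrum of a deterministic operator. Theorem~\ref{thm:hom} supplies the converse inclusion and a
formula for the edge when the kernel is homogeneous.

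We then give two applications. Theorem~\ref{thm:sphere} treats bounded inner-product kernels on the
sphere, with weights or two samples if desired. Its only requirement on the dimension is
$d\gg\log^2n$. Theorem~\ref{thm:rgg} gives the second eigenvalue of the random geometric graph for
all $d\to\infty$ and $np\gg\log n$. In particular, if $p\to0$ and $2np\log(1/p)/d\to\gamma^2$, then
\[
 \frac{\lambda_2}{\sqrt{np}}\xrightarrow{p}
 \begin{cases}2,&0\le\gamma\le1,\\ \gamma+\gamma^{-1},&\gamma>1.\end{cases}
\]

Our model follows the treatment of $U$-statistics by \citet{Imai}, who builds on \citet{IK}.
That paper approximates the distribution of the sum of the entries of our matrix.
It places weighted and two-sample problems in one model by letting the kernel depend on the indices.
It retains all Hoeffding components, measures the error by contractions of the kernel, and keeps sums
over observation indices intact instead of bounding them by maxima.
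Our proof has similar features, and works with the vectors $q(K)e_i$, where $K$ is the
kernel matrix and $q$ is a polynomial. Multiplication by $K$ changes the Hoeffding order by at most one.
On components of low order it obeys the algebra of a free model, up to contraction terms.
We keep the sum over observations in these terms inside a matrix norm. This is what reaches average
degree $\log n$ rather than $\log^2n$.

Several other ingredients are borrowed. The comparison operator is an operator-valued semicircular
element \citep{Sh}, and its factorization is the one underlying the formula of \citet{Le}.
Excluding eigenvalues by comparison with a free model goes back to \citet{HT}.
Fock space realizations have been used for matrix concentration by \citet{BKNPW}.
Lemma~\ref{lem:support} is a version of the description of supports in \citet{Bi}.

\paragraph{Organization:}
Section~\ref{sec:setup} defines the model and the comparison operator.
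Section~\ref{sec:main} states the general results, Section~\ref{sec:app} gives the applications, and
Section~\ref{sec:conc} records what remains open.
The general results are proved in Supplementary Materials~I and the applications in
Supplementary Materials~II.

\paragraph{Notations:}
We write $[n]=\{1,\dots,n\}$. The Euclidean norm is $|\cdot|$ and the Frobenius norm is $\|\cdot\|_F$.
The symbol $\|\cdot\|$ denotes a Hilbert space norm or an operator norm.
The spectrum of $B$ is $\spec(B)$, and $\lambda_1\ge\lambda_2\ge\cdots$ are the eigenvalues of a
symmetric matrix. The Hausdorff distance is $d_H$.
The letters $c,C$ denote positive universal constants, and $a\lesssim b$ means $a\le Cb$.

\section{Setup}\label{sec:setup}

\subsection{Notation and Setting}

Let $n\ge3$, and let $X_1,\dots,X_n$ be independent, where $X_i$ has law $P_i$ on a standard Borel
space $S_i$. Let $S$ be the disjoint union of the $S_i$, with the measure $\nu=\sum_iP_i$.
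Fix a bounded measurable symmetric kernel $k:S\times S\to\mathbb R$ that is not identically zero.
For a kernel $h$ and a tuple $\bx=(x_1,\dots,x_N)$, define the $N\times N$ matrix
\[
 h[\bx]\coloneqq\bigl(h(x_a,x_b)\mathbf 1\{a\ne b\}\bigr)_{a,b}.
\]
Our object is the kernel matrix $K\coloneqq k[X_1,\dots,X_n]$.
The values of $k$ on $S_i\times S_i$ do not affect $K$ and may be chosen for convenience.

Write $k_x=k(x,\cdot)$. Let $T$ be the operator $(Tf)(x)=\langle k_x,f\rangle$ on $L^2(\nu)$, and let
$1_i$ be multiplication by the indicator of $S_i$. Set
\[
 \sigma\coloneqq\sup_x\|k_x\|,\qquad
 \Lambda\coloneqq\max\{\|T\|,\sigma,\|k\|_\infty\},\qquad
 \kappa\coloneqq\max_{i\in[n]}\max\Bigl\{\|T1_i\|,\ \sup_x\|1_ik_x\|\Bigr\}.
\]
Thus $\Lambda$ is the scale of the problem, and $\kappa$ measures the influence of one index.
For a bounded operator $B$ on $L^2(\nu)$, define the contraction
\[
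 (k\star_Bk)(x,y)\coloneqq\langle k_x,Bk_y\rangle,
\]
and let $\cS(B)$ be multiplication by $x\mapsto(k\star_Bk)(x,x)$.
For $B=1$ the contraction is $\sum_i\int k(x,u)k(u,y)\,dP_i(u)$, the type of sum used by \citet{Imai}.
Let $\cB$ be the smallest norm-closed unital $*$-algebra that contains $T$ and is mapped into itself
by $\cS$. It is separable.

\paragraph{The comparison operator:}
On $\bigoplus_{N\ge0}L^2(\nu^{N+1})$, let each operator on $L^2(\nu)$ act on the first variable, and put
\[
 (Vf)(x_0,x_1,\dots,x_{N+1})\coloneqq k(x_0,x_1)f(x_1,\dots,x_{N+1}).
\]
We call $N$ the level. Integrating over $x_0$ gives
\begin{equation}\label{eq:free}
 V^*BV=\cS(B),
\end{equation}
so $\|V\|\le\sigma$. Define
\[
 \Kf\coloneqq T+V+V^*,\qquad \Sigma\coloneqq\spec(\Kf)\subseteq[-3\Lambda,3\Lambda].
\]
For $z\notin\Sigma$, let $M(z)$ be the compression of $(z-\Kf)^{-1}$ to level $0$.
By Lemma~\ref{lem:dyson}, it solves the Dyson equation
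\begin{equation}\label{eq:dyson}
 M^{-1}=z-T-\cS(M).
\end{equation}

\subsection{One-sample, Weighted and Two-sample Kernel Matrices}

The following representations parallel those of \citet[Section 2.2]{Imai}.

\begin{rmk}[One sample and weights]
Let the $X_i$ be i.i.d.\ with law $P$ on $S_0$, and identify $S$ with $[n]\times S_0$.
For a symmetric kernel $k_0$ and symmetric weights $w_{im}$, take $k((i,x),(m,y))=w_{im}k_0(x,y)$.
In the \emph{one-sample model} all weights equal one, including $w_{ii}$.
Then $0$ is an eigenvalue of $T$, and the nonzero eigenvalues are $n$ times those of $k_0$ on $L^2(P)$.
Moreover, $\kappa\le\Lambda/\sqrt n$.
\end{rmk}

\begin{rmk}[Two samples]
Pool two independent samples and let $k$ vanish on pairs from the same sample.
The nonzero eigenvalues of $K$ are then plus and minus the nonzero singular values of the rectangular
matrix of cross-sample kernel values.
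\end{rmk}

\section{Main Results}\label{sec:main}

The results of this section are proved in Section~\ref{sec:proof-main}.

\subsection{Spectral Approximation for General Kernels}

Define the coherence of a tuple $\bx$ by
\[
 \coh(\bx)\coloneqq\frac{\|k[\bx]\|}{\Lambda}
 +\sup_{B\in\cB,\ \|B\|\le1}\frac{\|(k\star_Bk)[\bx]\|}{\Lambda^2}.
\]
It is symmetric in the points and does not increase when points are removed.
Fix an integer $2\le r\le n$, and let $Y_1,\dots,Y_r$ be i.i.d.\ with law $\nu/n$.
Let $\eps_r$ be the smallest $\eps\ge0$ such that
\[
 \pr\{\coh(Y_1,\dots,Y_r)>\eps\}\le n^{-12r},
\]
and set
\[
 \Delta_r\coloneqq\eps_r+\frac{r\kappa}{\Lambda}+\frac{\log n}{r}.
\]

\begin{theorem}\label{thm:main}
There are universal constants $c,C>0$ such that, if $\Delta_r\le c$, then with probability at least
$1-n^{-10}$,
\[
 \spec(K)\subseteq\Sigma+C\Lambda\sqrt{\Delta_r}\,[-1,1].
\]
\end{theorem}

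\begin{rmk}[Checking the condition]
One takes $r$ slightly larger than $\log n$. The theorem then turns a rough bound on $r\times r$
matrices, in which constants do not matter, into a first-order bound on the $n\times n$ matrix.
In the one-sample model, it suffices to show that $\eps_r\to0$ for $r=\lceil a\log n\rceil$ and each
fixed $a\ge1$. One then lets $a\to\infty$ slowly.
\end{rmk}

\subsection{Spectral Approximation for Homogeneous Kernels}

A one-sample model is \emph{homogeneous} if a group of $P$-preserving measurable bijections acts
transitively on $S_0$ and leaves $k_0$ invariant.
Let $N_\theta$ be the multiplicity of a nonzero eigenvalue $\theta$ of $T$, and define
\[
 s\coloneqq\frac1n\sum_{\theta\ne0}N_\theta\theta^2\delta_\theta,\qquad
 H(\omega)\coloneqq\omega+\int\frac{s(d\theta)}{\omega-\theta},\qquad
 \theta_+\coloneqq\max\spec(T).
\]
For continuous $h$, the function $x\mapsto\langle k_x,h(T)k_x\rangle$ is invariant, hence equal to its
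average $n^{-1}\tr\{T^2h(T)\}$. Therefore $\cS(h(T))=\int h\,ds$, the measure $s$ has mass $\sigma^2$,
and $\cB$ consists of the continuous functions of $T$. Equation~\eqref{eq:dyson} becomes
\begin{equation}\label{eq:scalar}
 M(z)=(\omega(z)-T)^{-1},\qquad H(\omega(z))=z,\qquad\text{where }\omega(z)\coloneqq z-\cS(M(z)).
\end{equation}

\begin{lemma}\label{lem:support}
In a homogeneous model,
\[
 \mathbb R\setminus\Sigma=\{H(\omega):\omega\in\mathbb R\setminus\spec(T),\ H'(\omega)>0\},\qquad
 \max\Sigma=\inf_{\omega>\theta_+}H(\omega).
\]
\end{lemma}

For $\theta\in\spec(T)$, let $\mu_\theta$ be the spectral measure of $\Kf$ at a unit eigenvector of $T$
with eigenvalue $\theta$, placed at level $0$. Thus
$\int(z-x)^{-1}\mu_\theta(dx)=(\omega(z)-\theta)^{-1}$.

The sample counterpart is defined as follows. For $\theta\ne0$, let $\varphi_1,\dots,\varphi_{N_\theta}$
be real orthonormal eigenfunctions in $L^2(P)$, and put $\Phi_\theta=(n^{-1/2}\varphi_a(X_i))_{i,a}$.
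Invariance gives $\sum_a\varphi_a^2\equiv N_\theta$. Put also $\Phi_0=I_n$ and $N_0=n$. In both cases
\[
 \hat\mu_\theta(D)\coloneqq N_\theta^{-1}\|\mathbf 1_D(K)\Phi_\theta\|_F^2,\qquad D\subseteq\mathbb R,
\]
is a probability measure. In particular, $\hat\mu_0$ is the empirical eigenvalue distribution.

\begin{theorem}\label{thm:hom}
Consider homogeneous models with $n\to\infty$, where $S_0$, $P$ and $k_0$ may depend on $n$.
Suppose that $\Delta_r\to0$ for some $r=r_n$, and that $\min_{\theta\ne0}N_\theta\to\infty$. Then:
\begin{itemize}
\item[(i)] $d_H(\spec(K),\Sigma)=o_p(\Lambda)$.
\item[(ii)] For each fixed $j$, $\lambda_j(K)=\inf_{\omega>\theta_+}H(\omega)+o_p(\Lambda)$.
\item[(iii)] Let $\theta=\theta_n\in\spec(T)$ be identically zero or satisfy
$\liminf|\theta|/\Lambda>0$. Then
$\int h(x/\Lambda)\,(\hat\mu_\theta-\mu_\theta)(dx)\xrightarrow{p}0$ for every bounded continuous $h$.
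\end{itemize}
\end{theorem}

\begin{rmk}[No dominant component]
Eigenvalues of $T$ with $N_\theta\gg n$ contribute a semicircular part to $\mu_0$.
Those with $N_\theta\asymp n$ contribute Marchenko--Pastur parts, and those with $N_\theta\ll n$ may
create outliers. The theorem does not require the eigenvalues to be sorted into these classes.
\end{rmk}

\section{Applications}\label{sec:app}

In this section the $X_i$ are uniform on $\mathbb S^{d-1}$, with $d\ge3$, and
$\xi\coloneqq\langle X_1,X_2\rangle$.

\subsection{Inner-Product Kernels}

\subsubsection{Overview}

Let $k((i,x),(m,y))=f_{im}(\langle x,y\rangle)$, where the functions $f_{im}=f_{mi}$ are bounded and
measurable and $\E f_{im}(\xi)=0$. This class includes thresholded or banded Gram matrices and random
feature matrices. We show that the contraction part of the coherence is small for every such kernel
once $d\gg\log^2n$.

\subsubsection{Theoretical Results}

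\begin{theorem}\label{thm:sphere}
Let $\beta\coloneqq\|k\|_\infty/\Lambda+d^{-1/2}$. If $\beta\log n\le c$, then with probability at least
$1-n^{-10}$,
\[
 \spec(K)\subseteq\Sigma+C\Lambda(\beta\log n)^{1/4}[-1,1].
\]
If all $f_{im}$ are equal and $\beta\log n\to0$, then the conclusions of Theorem~\ref{thm:hom} hold.
\end{theorem}

For a single function $f$, the last condition holds if $d\gg\log^2n$ and
$\|f\|_\infty^2\log^2n\ll n\,\E f(\xi)^2$. The function $f$ may otherwise vary arbitrarily with $n$,
and $n$ may exceed every power of $d$.

\subsection{Random Geometric Graphs}

\subsubsection{Overview}

Choose $\tau\ge0$ with $\pr(\xi\ge\tau)=p$. Let $A$ be the adjacency matrix of the graph that joins
$i\ne m$ when $\langle X_i,X_m\rangle\ge\tau$. Then $K=A-\E A$ is the homogeneous kernel matrix with
$k_0(x,y)=\mathbf 1\{\langle x,y\rangle\ge\tau\}-p$, and $\sigma^2=np(1-p)$. Put
\[
 \bar\tau\coloneqq\E[\xi\mid\xi\ge\tau],\qquad
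 \theta_1\coloneqq np\bar\tau,\qquad
 \alpha\coloneqq d\theta_1^2/n.
\]
Here $\theta_1$ is the eigenvalue of $T$ on linear functions, and $\alpha\le\sigma^2$ is their
contribution to $\sigma^2$.

\subsubsection{Theoretical Results}

\begin{assumption}\label{as:rgg}
As $n\to\infty$, we have $p\le1/2$, $np/\log n\to\infty$ and $d\to\infty$.
\end{assumption}

\begin{theorem}\label{thm:rgg}
Under Assumption~\ref{as:rgg}, both $\lambda_2(A)$ and $\max_{j\ge2}|\lambda_j(A)|$ equal
$(1+o_p(1))\lambda_*$, where
\[
 \lambda_*\coloneqq\inf_{\omega>\theta_1}
 \Bigl\{\omega+\frac{\sigma^2-\alpha}{\omega}+\frac{\alpha}{\omega-\theta_1}\Bigr\}.
\]
\end{theorem}

In the sparse case this formula has a phase transition. Let $\mathbf X$ be the $n\times d$ matrix with
rows $X_i^\top$.

\begin{corollary}\label{cor:rgg}
Suppose that Assumption~\ref{as:rgg} holds, $p\to0$, and $2np\log(1/p)/d\to\gamma^2$ with
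$\gamma\in[0,\infty]$.
\begin{itemize}
\item[(i)] The ratio $\lambda_2(A)/\sqrt{np}$ converges in probability to $2$ if $\gamma\le1$, and to
$\gamma+\gamma^{-1}$ if $\gamma>1$.
\item[(ii)] Let $1<\gamma<\infty$ and $2<b<\gamma+\gamma^{-1}$. Then
\[
 \frac1n\bigl\|\mathbf 1_{(b\sqrt{np},\infty)}(A-\E A)\,\mathbf X\bigr\|_F^2\xrightarrow{p}1-\gamma^{-2}.
\]
\end{itemize}
\end{corollary}

Applied along subsequences, part (i) shows that $\lambda_2(A)=(2+o_p(1))\sqrt{np}$ if and only if
$\liminf d/\{np\log(1/p)\}\ge2$. Part (ii) gives the share of the latent positions carried by the
eigenvectors that leave the bulk.

\begin{rmk}[Sharpness]
The order $\log n$ in Assumption~\ref{as:rgg} cannot be lowered.
If $d$ grows fast enough, the graph is close in total variation to an Erd\H{o}s--R\'enyi graph
\citep{DGLU}. For that graph, $\lambda_2/\sqrt{np}$ stays above $2$ when $np=b\log n$ with
$0<b<1/(\log4-1)$ \citep{ADK,TY}.
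If we replaced $\|k[\bx]\|$ by the entrywise bound $r\|k\|_\infty$, we would need $np\gg\log^2n$ for
such $d$.
\end{rmk}

\section{Concluding Remarks}\label{sec:conc}

We have reduced the location of the spectrum of a kernel matrix to an estimate on matrices of
logarithmic size, and have used this to find the second eigenvalue of high-dimensional random geometric
graphs. Three questions are not settled here.
For inhomogeneous kernels we prove only one inclusion.
We do not claim that the rate $\sqrt{\Delta_r}$ is optimal.
Finally, the critical regime $np\asymp\log n$, in which vertices of large degree can create further
outliers, is outside our results.

\clearpage
\setcounter{section}{0}
\renewcommand{\thesection}{SI-\arabic{section}}
\renewcommand{\theHsection}{SI.\arabic{section}}
\begin{center}
{\Large\bf Supplementary Materials I: Proof of Spectral Approximations}
\end{center}

Throughout this part we rescale $k$ so that $\Lambda=1$, and we write $\eps=\eps_r$ and
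$\Delta=\Delta_r$.

\section{Auxiliary Results}

The four lemmas of this section are proved in Section~\ref{sec:proof-aux}.

\subsection{The Dyson equation}

\begin{lemma}\label{lem:dyson}
For $z\in\mathbb C\setminus\Sigma$, the operator $M(z)$ belongs to $\cB$, is invertible, and solves
\eqref{eq:dyson}. For any $z$, every invertible solution $M$ of \eqref{eq:dyson} satisfies
\begin{equation}\label{eq:factor}
 z-\Kf=(1-V^*M)M^{-1}(1-MV).
\end{equation}
\end{lemma}

\subsection{Operators on symmetric functions}

Let $\cF_N$ be the space of square-integrable functions $f(x;\by)$ on $S\times S^N$ that are symmetric
in $\by$, with $\|f\|^2=(N!)^{-1}\int|f|^2d\nu^{N+1}$. Put $\cF=\bigoplus_{N=0}^r\cF_N$.
Operators on $L^2(\nu)$ act on the variable $x$.
Let $\by_{-a}$ denote $\by$ with $y_a$ removed. For a bounded kernel $h$, define
\begin{align*}
 (Lf)(x;\by)&\coloneqq\sum_ak(x,y_a)f(y_a;\by_{-a}),\\
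 (\Xi_hf)(x;\by)&\coloneqq\sum_ah(x,y_a)f(y_a;x,\by_{-a}).
\end{align*}
The operator $L$ raises the level by one, and we set it to zero on $\cF_r$.
The operator $\Xi_h$ preserves the level. By symmetry in $\by$, the adjoint of $L$ is
\[
 (L^*f)(x;\by)=\int k(x,u)f(u;x,\by)\,\nu(du).
\]
Let $Q$ be multiplication by $\mathbf 1\{\coh(x,\by)\le\eps\}$ on levels below $r$, and zero on level $r$.
Put
\[
 \tilde L\coloneqq LQ,\qquad \tilde K\coloneqq T+\tilde L+\tilde L^*.
\]

\begin{lemma}\label{lem:contraction}
Let $B\in\cB$. On levels below $r$,
\begin{equation}\label{eq:LBL}
 L^*BL=\cS(B)+\Xi_{k\star_Bk}.
\end{equation}
The projection $Q$ commutes with $\cS(B)$ and with every $\Xi_h$, and
\begin{equation}\label{eq:small}
 \|\Xi_kQ\|\le\eps,\qquad \|\Xi_{k\star_Bk}Q\|\le\eps\|B\|,\qquad \|\tilde L\|^2\le1+\eps.
\end{equation}
On $\cF_N$ we have $\|\Xi_h\|\le N\|h\|_\infty$ and $\|L\|^2\le N+1$.
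If $g$ is supported on levels below $r$, then
\begin{equation}\label{eq:bad}
 \|(1-Q)g\|\le n^{-5r}\|g\|_\infty.
\end{equation}
\end{lemma}

Identity \eqref{eq:LBL} is an approximate form of \eqref{eq:free}. It is enough to transfer the gaps of
$\Sigma$.

\begin{lemma}\label{lem:gap}
Let $t\in\mathbb R$ and $\delta>0$ satisfy $\dist(t,\Sigma)\ge2\delta$ and $\eps\le\delta^2/4$.
Then, for all $f\in\cF$,
\[
 \|(t-\tilde K)f\|\ge\frac\delta4\|f\|-\frac1\delta\|(1-Q)f\|.
\]
\end{lemma}

\subsection{Hoeffding decomposition of random vectors}

Let $\psi=(\psi_1,\dots,\psi_n)$ be a bounded function of $(X_1,\dots,X_n)$.
Write $\|\psi\|^2=\E|\psi|^2$ and $\|\psi\|_\infty=\max_i\sup|\psi_i|$.
We use $P_j$ also for integration over $X_j$, and we decompose $\psi_i$ in all variables other than $X_i$:
\[
 \psi_i=\sum_{I\subseteq[n]\setminus\{i\}}\psi_{i,I}(X_i,X_I),\qquad
 \psi_{i,I}\coloneqq\prod_{j\in I}(1-P_j)\prod_{j\notin I\cup\{i\}}P_j\,\psi_i.
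\]
The terms are orthogonal. The \emph{order} of $\psi$ is the largest $|I|$ that occurs.

For $\psi$ of order at most $r$, define $J\psi\in\cF$ as follows.
If two of the points $x,y_1,\dots,y_N$ lie in the same $S_j$, then $(J\psi)(x;\by)=0$.
Otherwise $(J\psi)(x;\by)=\psi_{i,I}(x,\by)$, where $x\in S_i$ and $I$ is the set of indices of the
spaces containing the $y_a$. Each $I$ arises from $|I|!$ orderings, so $J$ is an isometry.
We call $\psi$ \emph{tame} if its order is below $r$ and $\|\psi\|_\infty\le n^{2r}$.

\begin{lemma}\label{lem:hoeffding}
Multiplication by $K$ increases the order by at most one. If $\psi$ is tame, then
\[
 \|JK\psi-\tilde KJ\psi\|\le4\Delta\|\psi\|+n^{-r},\qquad \|(1-Q)J\psi\|\le n^{-2r}.
\]
\end{lemma}

\section{Proof of Main Results}\label{sec:proof-main}

\subsection{Proof of Theorem~\ref{thm:main}}

Put $\delta=C_0\sqrt\Delta$, where $C_0\ge6$ is a large universal constant, and take $c=C_0^{-2}$.
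Then
\[
 n^{-1/2}\le\delta\le1,\qquad \eps\le\delta^2/4,\qquad 4\Delta\le\delta/8,\qquad
 r\ge\delta^2r\ge C_0^2\log n.
\]

\paragraph{Step 1}
We record two inequalities for tame $\psi$. By \eqref{eq:small}, $\|\tilde K\|+4\Delta\le4$.
Lemma~\ref{lem:hoeffding} therefore gives
\begin{equation}\label{eq:up}
 \|K\psi\|\le4\|\psi\|+n^{-r}.
\end{equation}
If $\dist(t,\Sigma)\ge2\delta$, Lemmas~\ref{lem:gap} and \ref{lem:hoeffding} give
\begin{equation}\label{eq:low}
 \|(t-K)\psi\|\ge\frac\delta8\|\psi\|-2n^{-r}.
\end{equation}

\paragraph{Step 2}
We bound $\|K\|$. Let $e_i$ be a coordinate vector, which has order zero.
Since $\|K\|\le n$ surely, $K^je_i$ is tame for $j<r$.
Iterating \eqref{eq:up} gives $\|K^re_i\|\le2\cdot4^r$. Hence
\[
 \pr(\|K\|>8)\le8^{-2r}\,\E\tr K^{2r}\le4n\,4^{-r}.
\]

\paragraph{Step 3}
Fix $t\in[-8,8]$ with $\dist(t,\Sigma)\ge2\delta$. We exclude eigenvalues near $t$. Put
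\[
 q(x)=1-\frac{(t-x)^2}{400},\qquad \psi^{(j)}=q(K)^je_i,\qquad \chi^{(j)}=(t-K)\psi^{(j)},\qquad
 j_*=\lfloor r/2\rfloor.
\]
Since $|q|\le n^2$ on $[-n,n]$, both $\psi^{(j)}$ and $\chi^{(j)}$ are tame for $j<j_*$.
From \eqref{eq:up} and \eqref{eq:low},
\[
 \|(t-K)\chi^{(j)}\|^2\le288\|\chi^{(j)}\|^2+2n^{-2r},\qquad
 \|\chi^{(j)}\|^2\ge\frac{\delta^2}{128}\|\psi^{(j)}\|^2-4n^{-2r}.
\]
With $a=\delta^2/(128\cdot400)$, it follows that
\begin{align*}
 \|\psi^{(j+1)}\|^2
 &=\|\psi^{(j)}\|^2-\frac{2}{400}\|\chi^{(j)}\|^2+\frac1{400^2}\|(t-K)\chi^{(j)}\|^2\\
 &\le(1-a)\|\psi^{(j)}\|^2+n^{-2r}.
\end{align*}
Iterating and summing over $i$ gives $\E\tr q(K)^{2j_*}\le2ne^{-aj_*}$.
If $|x-t|\le\delta/100$, then $q(x)^2\ge1-a/4\ge e^{-a/2}$. By Markov's inequality,
\[
 \pr\{\dist(t,\spec(K))\le\delta/100\}\le2ne^{-aj_*/2}.
\]

\paragraph{Step 4}
The set $\{t\in[-8,8]:\dist(t,\Sigma)\ge2\delta\}$ contains a $\delta/100$-net of itself with at most
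$1601\sqrt n$ points. By Steps 2 and 3, the inclusion $\spec(K)\subseteq\Sigma+[-2\delta,2\delta]$ fails
with probability at most
\[
 4n\,4^{-r}+3202\,n^{3/2}e^{-aj_*/2}.
\]
Both $r$ and $aj_*$ are at least a universal multiple of $C_0^2\log n$.
The bound is therefore at most $n^{-10}$ when $C_0$ is large. \qed

\subsection{Proof of Lemma~\ref{lem:support}}

Let $t\in\mathbb R\setminus\Sigma$. By \eqref{eq:scalar}, $\omega(t)$ is real and lies outside $\spec(T)$.
Since $M'(t)\le0$, we have $\omega'(t)\ge1$. Differentiating $H(\omega(t))=t$ gives $H'(\omega(t))>0$.

Conversely, let $\omega\in\mathbb R\setminus\spec(T)$ satisfy $H'(\omega)>0$.
Then $M=(\omega-T)^{-1}$ solves \eqref{eq:dyson} at $z=H(\omega)$, and
$\|MV\|^2=\cS(M^2)=1-H'(\omega)<1$. All factors in \eqref{eq:factor} are invertible, so
$H(\omega)\notin\Sigma$.

On $(\theta_+,\infty)$ the function $H$ is convex, and it tends to infinity with $\omega$.
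Every number above its infimum is thus a value at which $H'>0$, and lies outside $\Sigma$.
On the other hand, if $t>\max\Sigma$, then $M(t)$ is positive, so $\omega(t)>\theta_+$.
Hence $t=H(\omega(t))$ is at least the infimum. \qed

\subsection{Proof of Theorem~\ref{thm:hom}}

We prove (iii) in Steps 1 and 2, and (i) and (ii) in Steps 3 and 4.
Note that $r\to\infty$ and $\kappa\to0$. Since $\cS$ is positive,
$\operatorname{Im}\omega(z)\ge\operatorname{Im}z$ whenever $\operatorname{Im}z>0$.

\paragraph{Step 1}
We compare moments. Fix $\ell$. Let $f\in L^2(\nu)$ be a unit vector with $\|f\|_\infty\le n$, and let
$\psi=(f(X_i))_i$, so that $J\psi=f$. We claim that, uniformly in $f$,
\begin{equation}\label{eq:moments}
 \E\langle\psi,K^\ell\psi\rangle=\langle f,\Kf^\ell f\rangle+o(1).
\end{equation}
The vectors $K^j\psi$ with $j\le\ell$ are tame for large $n$.
By Lemma~\ref{lem:hoeffding}, the left side is $\langle f,\tilde K^\ell f\rangle+o(1)$.

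Let $g$ be a word of length at most $\ell$ in $T,L,L^*$, applied to $f$.
Then $g$ has level at most $\ell$, bounded norm, and $\|g\|_\infty\le n^{\ell+1}$.
Thus $\|(1-Q)g\|=o(1)$ by \eqref{eq:bad}. All operators involved are uniformly bounded on these levels.
After expanding $\tilde K^\ell$, we may therefore replace $\tilde L$ and $\tilde L^*$ by $L$ and $L^*$,
from right to left, at a cost $o(1)$.
By \eqref{eq:LBL} and \eqref{eq:small}, we may then replace any subword $L^*T^jL$ by the scalar
$\cS(T^j)$, again at a cost $o(1)$.

When no such subword is left, each $L^*$ stands to the right of each $L$.
A word of this form either is a power of $T$, or annihilates $f$, or maps $f$ to a positive level.
By \eqref{eq:free}, the same reductions hold exactly with $V$ in place of $L$. This proves
\eqref{eq:moments}. It also shows that $\langle f,\Kf^\ell f\rangle=\langle f,q_\ell(T)f\rangle$ for a
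polynomial $q_\ell$ of degree at most $\ell$ with bounded coefficients. In particular,
$q_\ell(\theta)=\int x^\ell d\mu_\theta$.

\paragraph{Step 2}
We prove (iii). Write $\Phi=\Phi_\theta$ and $N=N_\theta$. Each column of $\Phi$ has the form
$(f(X_i))_i$ for a unit vector $f$.
If $\theta=0$, then $f$ is the indicator of some $S_i$, and $\|Tf\|\le\kappa\to0$.
Otherwise $Tf=\theta f$ and $\|f\|_\infty^2\le N/n\le\theta^{-2}$.
In both cases Step 1 shows that each moment of $\E\hat\mu_\theta-\mu_\theta$ tends to zero.
The measures $\mu_\theta$ are supported in $[-3,3]$, so we may pass to a subsequence along which they
converge weakly to some $\mu$. Then $\E\hat\mu_\theta\to\mu$ by the method of moments.

Put $\zeta=\|\Phi\|^2/N$. If $\theta=0$, then $\zeta=1/n$.
Otherwise $\Phi\Phi^\top$ has diagonal entries $N/n$, and its other entries have second moment $N/n^2$.
Hence in both cases
\begin{equation}\label{eq:zeta}
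 \E\zeta^2\le N^{-2}\,\E\|\Phi\Phi^\top\|_F^2\le n^{-1}+N^{-1}\to0.
\end{equation}
Fix $z$ with $\eta=\operatorname{Im}z>0$, and put $R=(z-K)^{-1}$.
The Stieltjes transform of $\hat\mu_\theta$ is $F=N^{-1}\tr\Phi^\top R\Phi$.
Let $F_j$ be the same expression with row and column $j$ of $K$, and row $j$ of $\Phi$, removed.
It does not depend on $X_j$. The resolvent of the minor, padded with zeros, is
$R-Re_je_j^\top R/R_{jj}$. Therefore
\[
 |F-F_j|\le\frac{|\Phi^\top Re_j|^2}{N|R_{jj}|},\qquad
 |R_{jj}|\ge\eta|Re_j|^2\ge\frac{\eta}{(|z|+\|K\|)^2}.
\]
It follows that $\max_j|F-F_j|\le\zeta/\eta$. Since $\|\Phi\|_F^2=N$, it also follows that
$\sum_j|F-F_j|\le\eta^{-3}(|z|+\|K\|)^2$.
The Efron--Stein inequality, \eqref{eq:zeta} and Theorem~\ref{thm:main} give
\[
 \E|F-\E F|^2\le\sum_j\E|F-F_j|^2\le\eta^{-4}(|z|+4)^2\,\E\zeta+n\eta^{-2}\,\pr(\|K\|>4)\to0.
\]
Thus $\hat\mu_\theta\to\mu$ weakly in probability along the subsequence, which proves (iii).

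\paragraph{Step 3}
Let $t\in\Sigma$ and $\delta\in(0,1)$, and put $\eta=\delta^5/52$.
We show that some $\theta\in\spec(T)$ satisfies
\begin{equation}\label{eq:mass}
 \mu_\theta([t-\delta,t+\delta])>\eta^2/\delta^2.
\end{equation}
Suppose not. Let $z=t+\mathrm i\eta$, $\omega=\omega(z)$ and $M=M(z)$. For every $\theta\in\spec(T)$,
\begin{equation}\label{eq:ward}
 \frac{\operatorname{Im}\omega}{\eta|\omega-\theta|^2}=\int\frac{\mu_\theta(dx)}{|z-x|^2}\le\frac2{\delta^2}.
\end{equation}
In particular, $\|M\|\le\sqrt2/\delta$.
Put $\rho=\int|\omega-\theta|^{-2}s(d\theta)$, so that $\|MV\|^2=\|V^*M\|^2=\rho$.
The imaginary part of $H(\omega)=z$ reads $(1-\rho)\operatorname{Im}\omega=\eta$.
Integrating \eqref{eq:ward} against $s$ gives $\rho/(1-\rho)\le2/\delta^2$, and so
$1-\sqrt\rho\ge\delta^2/6$. By \eqref{eq:factor},
\[
 \frac1\eta=\|(z-\Kf)^{-1}\|\le\frac{\|M\|}{(1-\sqrt\rho)^2}\le\frac{51}{\delta^5},
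\]
which contradicts the choice of $\eta$.

\paragraph{Step 4}
Fix $\delta\in(0,1)$ and any sequence $t_n\in\Sigma$.
We show that the number of eigenvalues of $K$ within $3\delta$ of $t_n$ tends to infinity in probability.
Choose $\theta_n$ as in \eqref{eq:mass}. Passing to a subsequence, we may assume that $t_n\to t$,
that $\theta_n$ converges, and that $\mu_{\theta_n}\to\mu$. Then $\mu((t-2\delta,t+2\delta))>0$.
If $\theta_n\to0$, the Stieltjes transforms show that $\mu_0$ has the same limit, and we replace
$\theta_n$ by $0$.

By (iii), $\hat\mu_{\theta_n}((t-2\delta,t+2\delta))$ exceeds a positive constant with probability tending
to one. Each unit eigenvector of $K$ contributes at most $\zeta$ to this mass, and
$\zeta\xrightarrow{p}0$ by \eqref{eq:zeta}. This proves the claim.

Apply the claim to the points of a $\delta$-net of $\Sigma$, which may be chosen with at most $7/\delta$
points, and to $t_n=\max\Sigma$. Together with Theorem~\ref{thm:main} and Lemma~\ref{lem:support}, this
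gives (i) and (ii). \qed

\section{Proof of Auxiliary Results}\label{sec:proof-aux}

\subsection{Proof of Lemma~\ref{lem:dyson}}

By \eqref{eq:free}, the right side of \eqref{eq:factor} equals $M^{-1}+\cS(M)-V-V^*$.
This proves the second assertion.

For $|z|\ge4$, the map $M\mapsto(z-T-\cS(M))^{-1}$ is a strict contraction of
$\{M\in\cB:\|M\|\le1/2\}$ into itself. Let $M_0$ be its fixed point. By \eqref{eq:factor},
\[
 (z-\Kf)^{-1}=\sum_{a,b\ge0}(M_0V)^aM_0(V^*M_0)^b.
\]
Only the term $a=b=0$ survives compression to level $0$, so $M(z)=M_0$.
The set $\mathbb C\setminus\Sigma$ is connected, and $M(z)$ is analytic on it.
Hence the identities $M(z-T-\cS(M))=(z-T-\cS(M))M=1$ hold on all of it.
The same is true of membership in the closed subspace $\cB$. \qed

\subsection{Proof of Lemma~\ref{lem:contraction}}

As a function of its first variable,
\[
 (Lf)(\,\cdot\,;x,\by)=k_x\,f(x;\by)+\sum_ak_{y_a}\,f(y_a;x,\by_{-a}).
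\]
Applying $B$ and taking the inner product with $k_x$ gives \eqref{eq:LBL}.

To $f\in\cF_N$ associate the vector-valued function $\vec f(\bx)=(f(x_a;\bx_{-a}))_{a=0}^N$ of
$\bx=(x_0,\dots,x_N)$. Then $\|f\|^2=\{(N+1)!\}^{-1}\int|\vec f|^2d\nu^{N+1}$.
In this representation, $\Xi_h$ multiplies by the matrix $h[\bx]$, $\cS(B)$ multiplies by a diagonal
matrix, and $Q$ multiplies by a scalar indicator.
The commutation relations and the bounds on $\Xi$ follow.
The bounds on $L$ and $\tilde L$ follow from \eqref{eq:LBL} with $B=1$.

Finally, coherence does not increase when points are removed. For $N<r$, the tuples in $S^{N+1}$ with
coherence above $\eps$ therefore have $\nu^{N+1}$-measure at most $n^{N+1-12r}$. Hence
\[
 \|(1-Q)g\|^2\le\|g\|_\infty^2\sum_{N<r}\frac{n^{N+1-12r}}{N!}
 \le e\,n^{-11r}\|g\|_\infty^2\le n^{-10r}\|g\|_\infty^2. \tag*{\qed}
\]

\subsection{Proof of Lemma~\ref{lem:gap}}

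For $u\in[t-\delta,t+\delta]$, write $M_u=M(u)$ and $W_u=-M'(u)$.
Both are self-adjoint elements of $\cB$. Since $W_u$ is a compression of $(u-\Kf)^{-2}$, we have
$0\le W_u\le\delta^{-2}$. Likewise $\|M_u\|\le\delta^{-1}$. Define
\[
 A_u\coloneqq(1-\tilde L^*M_u)M_u^{-1}(1-M_u\tilde L)=u-\tilde K-\cS(M_u)+\tilde L^*M_u\tilde L,
\]
where the equality is \eqref{eq:dyson}. The operator $M_u\tilde L$ raises the level and is thus nilpotent.
Hence the self-adjoint operator $A_u$ is invertible for every $u$ in the interval.
By Lemma~\ref{lem:contraction},
\[
 \frac{dA_u}{du}=1+\cS(W_u)(1-Q)-\Xi_{k\star_{W_u}k}\,Q\ge1-\frac\eps{\delta^2}\ge\frac12.
\]

Let $g$ be a unit vector and put $\phi(u)=\langle g,A_u^{-1}g\rangle$. Then
\[
 \phi'(u)\le-\tfrac12\|A_u^{-1}g\|^2\le-\tfrac12\phi(u)^2.
\]
If $\phi(t)>0$, then $\phi>0$ and $(1/\phi)'\ge1/2$ on $[t-\delta,t]$, so $1/\phi(t)\ge\delta/2$.
If $\phi(t)<0$, the same argument on $[t,t+\delta]$ gives $1/\phi(t)\le-\delta/2$.
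Therefore $\|A_t^{-1}\|\le2/\delta$, that is, $\|A_tf\|\ge\delta\|f\|/2$ for all $f$.

On the other hand,
\[
 A_t-(t-\tilde K)=\Xi_{k\star_{M_t}k}\,Q-\cS(M_t)(1-Q).
\]
The first operator on the right has norm at most $\eps/\delta\le\delta/4$, and
$\|\cS(M_t)\|\le1/\delta$. The lemma follows. \qed

\subsection{Proof of Lemma~\ref{lem:hoeffding}}

\paragraph{Step 1}
We compute the Hoeffding components of $K\psi$. We have
\[
 (K\psi)_i=\sum_{m\ne i}\ \sum_{I\subseteq[n]\setminus\{i,m\}}
 k(X_i,X_m)\bigl\{\psi_{m,I}+\psi_{m,I\cup\{i\}}\bigr\}.
\]
Each summand is annihilated by $P_j$ for every $j\in I$. Split it using $1=P_m+(1-P_m)$.
The first part belongs to the component $(i,I)$ and the second to the component $(i,I\cup\{m\})$.
In particular, the order increases by at most one.

Now let $\psi$ be tame, and put $f=J\psi$. Let $P^{(a)}$ average $y_a$ over the space $S_j$ that contains it.
Let $\Pi$ apply $\prod_a(1-P^{(a)})$ and multiply by the indicator that $x,y_1,\dots,y_N$ lie in distinct
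spaces. This is an orthogonal projection, defined also on functions that are not symmetric in $\by$.
Put $T_0=\sum_i1_iT1_i$.

Recall that $f$ vanishes when two of its arguments lie in the same space.
Summed over $m\notin I\cup\{i\}$, the $P_m$ parts therefore give $((T-T_0)f+L^*f)(X_i;X_I)$.
Summed over $m\in I'$ for fixed $I'=I\cup\{m\}$, the $(1-P_m)$ parts give
$(\Pi(L+\Xi_k)f)(X_i;X_{I'})$. Hence
\begin{equation}\label{eq:JK}
 JK\psi=\Pi\,(T-T_0+L+L^*+\Xi_k)f.
\end{equation}

\paragraph{Step 2}
We remove $\Pi$ and $T_0$. The operator $T_0$ is block diagonal, so $\|T_0\|\le\kappa$.
Since $\Pi f=f$, the formula for $L^*$ shows that $\Pi L^*f=L^*f$.
The function $(1-\Pi)Tf$ is the restriction of $Tf$ to those $x$ that share a space with some $y_a$.
Since $\|1_iT\|\le\kappa$, its norm is at most $\sqrt r\,\kappa\|f\|$.

Next, let $f_N$ be the level $N$ part of $f$. Write $Lf_N=\sum_{a=1}^{N+1}g_a$, where
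$g_a=k(x,y_a)f_N(y_a;\by_{-a})$. The function $g_a$ vanishes if two of the $y$'s share a space, and
$P^{(b)}g_a=0$ for $b\ne a$.
Thus $(1-\Pi)g_a$ equals $g_a$ where $x$ shares a space with some $y_b$, and equals $P^{(a)}g_a$ elsewhere.

The first region contributes at most $(N+1)\kappa^2\int|f_N|^2$ to the squared integral, because
$\|1_ik_y\|\le\kappa$. For $y_a\in S_m$ we have $P^{(a)}g_a=(T1_mf_N)(x;\by_{-a})$.
The second region therefore contributes at most $\sum_m\int|T1_mf_N|^2\le\kappa^2\int|f_N|^2$.
Since $N<r$,
\[
 \|(1-\Pi)Lf_N\|^2\le\frac{(N+1)^2(N+2)}{(N+1)!}\,\kappa^2\int|f_N|^2\le2r^2\kappa^2\|f_N\|^2.
\]
Different levels are orthogonal, so \eqref{eq:JK} yields
\[
 \|JK\psi-(T+L+L^*)f\|\le4r\kappa\|f\|+\|\Xi_kf\|.
\]

\paragraph{Step 3}
We insert $Q$. Each $\psi_{i,I}$ is a signed sum of $2^{|I|}$ conditional expectations of $\psi_i$.
Hence $\|f\|_\infty\le n^{3r}$ and $\|L^*f\|_\infty\le n^{3r+1}$. By \eqref{eq:bad},
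$\|(1-Q)f\|\le n^{-2r}$, which is the second assertion. Lemma~\ref{lem:contraction} also gives
\begin{gather*}
 \|\Xi_kf\|\le\eps\|f\|+rn^{-2r},\qquad \|(L-\tilde L)f\|\le\sqrt r\,n^{-2r},\\
 \|(L^*-\tilde L^*)f\|=\|(1-Q)L^*f\|\le n^{1-2r}.
\end{gather*}
The first assertion follows, since $4r\kappa+\eps\le4\Delta$ and $3n^{1-2r}\le n^{-r}$. \qed

\clearpage
\setcounter{section}{0}
\renewcommand{\thesection}{SII-\arabic{section}}
\renewcommand{\theHsection}{SII.\arabic{section}}
\begin{center}
{\Large\bf Supplementary Materials II: Proof for Applications}
\end{center}

\section{Proofs for Inner-Product Kernels}

We use the following classical facts. The space $L^2(\mathbb S^{d-1})$ is the orthogonal sum of the spaces
$\mathcal Y_j$ of spherical harmonics of degree $j$, and $\dim\mathcal Y_j\ge d=\dim\mathcal Y_1$ for
$j\ge1$. The unit zonal harmonics $Z_{j,x}\in\mathcal Y_j$ satisfy
$\langle Z_{j,x},Z_{j,y}\rangle=g_j(\langle x,y\rangle)$, where
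\[
 g_j(t)=\E\bigl(t+\mathrm i\sqrt{1-t^2}\,U\bigr)^j
\]
and $U$ is one coordinate of a uniform point on $\mathbb S^{d-2}$.
By the Funk--Hecke formula, the kernel $f(\langle x,y\rangle)$ acts on $\mathcal Y_j$ as the scalar
$\E[f(\xi)g_j(\xi)]$. The number inside the power has modulus at most one, and $\E U^2=1/(d-1)$. Hence
\begin{equation}\label{eq:gegen}
 g_1(t)=t,\qquad |g_j(t)|\le t^2+\frac1{d-1}\quad(j\ge2).
\end{equation}

\begin{lemma}\label{lem:gram}
Let $r\ge\log n$ and $u=r^2/d$. Let $Y_a=(i_a,x_a)$, $a\in[r]$, be i.i.d.\ with law $\nu/n$, and put
$\Gamma=(\langle x_a,x_b\rangle\mathbf 1\{a\ne b\})_{a,b}$. With probability at least $1-n^{-12r}$,
\[
 \|\Gamma\|_F\lesssim\sqrt u+u,\qquad
 \sup_{B\in\cB,\ \|B\|\le1}\|(k\star_Bk)[Y_1,\dots,Y_r]\|\lesssim\sigma^2\min\{r,\sqrt u+u\}.
\]
\end{lemma}

\begin{proof}
Write $x_a=G_a/|G_a|$, where the $G_a$ are the columns of a $d\times r$ standard Gaussian matrix $G$.
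Lengths and directions are independent, so
\[
 \E[G^\top G-dI\mid x_1,\dots,x_r]=(\E|G_1|)^2\,\Gamma,\qquad (\E|G_1|)^2\gtrsim d.
\]
Let $D$ be symmetric with $\|D\|_F=1$. Diagonalizing $D$ and applying Bernstein's inequality shows that
$\tr\{D(G^\top G-dI)\}$ has $L^q$ norm at most $C(\sqrt{qd}+q)$.
These matrices $D$ have a $1/2$-net with at most $5^{r^2}$ elements.
Take $q=12r^2$. Then $\|G^\top G-dI\|_F$ has $L^q$ norm at most $C(r\sqrt d+r^2)$.
Jensen's and Markov's inequalities give the first bound, outside an event of probability
$e^{-q}\le n^{-12r}$.

Put $\Gamma_j=(g_j(\langle x_a,x_b\rangle)\mathbf 1\{a\ne b\})_{a,b}$.
The Gram matrix $I+\Gamma$ is positive semidefinite with unit diagonal, so
\[
 \sum_b\Gamma_{ab}^2=((I+\Gamma)^2)_{aa}-1\le\|I+\Gamma\|-1\le\|\Gamma\|.
\]
For $j\ge2$, we bound $\|\Gamma_j\|$ by the largest absolute row sum and use \eqref{eq:gegen}. This gives
\begin{equation}\label{eq:Gammaj}
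 \sup_{j\ge1}\|\Gamma_j\|\le\|\Gamma\|+\frac r{d-1}.
\end{equation}

Now write $L^2(\nu)=\bigoplus_j\mathbb C^n\otimes\mathcal Y_j$. Since the $f_{im}$ are centered,
\[
 k_{(i,x)}=\sum_{j\ge1}w_{i,j}\otimes Z_{j,x},\qquad w_{i,j}\in\mathbb R^n,\qquad
 \sum_j|w_{i,j}|^2\le\sigma^2.
\]
The bounded operators $B=\bigoplus_jB_j\otimes I$ form a closed $*$-algebra containing $T$.
For such $B$, the multiplier of $\cS(B)$ depends only on $i$. This algebra therefore contains $\cB$.
For unit vectors $v,v'\in\mathbb C^r$, put $v_{(j)}=(v_aw_{i_a,j})_a\in\mathbb C^r\otimes\mathbb C^n$, and
define $v'_{(j)}$ in the same way. Then $\sum_j|v_{(j)}|^2\le\sigma^2$, and by the Cauchy--Schwarz inequality
\[
 \bigl|\langle v,(k\star_Bk)[Y_1,\dots,Y_r]\,v'\rangle\bigr|
 =\Bigl|\sum_{j\ge1}\langle v_{(j)},(\Gamma_j\otimes B_j)v'_{(j)}\rangle\Bigr|
 \le\sigma^2\|B\|\sup_{j\ge1}\|\Gamma_j\|.
\]
The second bound follows from \eqref{eq:Gammaj} and from $\|\Gamma_j\|\le r$.
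\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sphere}]
The operator $T1_i$ has Hilbert--Schmidt norm at most $\sigma$, and each of its nonzero singular values has
multiplicity at least $d$. Thus $\|T1_i\|\le\sigma/\sqrt d$, and so $\kappa\le\beta\Lambda$.

Take $r=\lceil(\beta^{-1}\log n)^{1/2}\rceil$. Then $r\ge\log n$. Also $r\le n$, because
$\Lambda\le n\|k\|_\infty$ implies $\beta\ge1/n$.
Lemma~\ref{lem:gram} and the bound $\|k[Y_1,\dots,Y_r]\|\le r\|k\|_\infty$ give $\eps_r\lesssim r\beta$.
Hence $\Delta_r\lesssim(\beta\log n)^{1/2}$, and Theorem~\ref{thm:main} applies.
If all $f_{im}$ are equal, the model is homogeneous and $N_\theta\ge d\to\infty$, so
Theorem~\ref{thm:hom} applies.
\end{proof}

\section{Proofs for Random Geometric Graphs}

\subsection{Proof of Theorem~\ref{thm:rgg}}

\paragraph{Step 1}
We estimate $\tau$ and $\bar\tau$. The density of $\xi$ is $c_d(1-t^2)^{(d-3)/2}$, with $c_d\asymp\sqrt d$.
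Integrating it over $[\tau,\tau+d^{-1/2}]$ gives
\begin{equation}\label{eq:tau}
 (\tau+d^{-1/2})^2\ge1-(Cp)^{2/d}.
\end{equation}
This is trivial if $\tau+d^{-1/2}\ge1$.
We also have $\bar\tau\ge\tau$ and $\bar\tau\ge\E|\xi|\gtrsim d^{-1/2}$.
In the other direction, Jensen's inequality gives
$e^{\lambda\bar\tau}\le p^{-1}\E e^{\lambda\xi}\le p^{-1}e^{\lambda^2/(2d)}$ for all $\lambda>0$. Therefore
\begin{equation}\label{eq:taubar}
 \min\Bigl\{1,\frac{\log(1/p)}d\Bigr\}\lesssim\bar\tau^2\le\frac{2\log(1/p)}d.
\end{equation}

\paragraph{Step 2}
We verify the conditions of Theorem~\ref{thm:hom}. We have $N_\theta\ge d\to\infty$ and
$\kappa\le\Lambda/\sqrt n$. It thus suffices to prove $\eps_r\to0$ for $r=\lceil a\log n\rceil$ and each fixed
$a\ge1$. We work on the event of Lemma~\ref{lem:gram}, and we use $\Lambda\ge\max\{\sigma,\theta_1\}$.

Consider first the contraction. Put $\rho=\sigma^2/\Lambda^2$, so that
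$\rho\le\min\{1,(np\bar\tau^2)^{-1}\}$.
If $d\le\log(1/p)$, then \eqref{eq:taubar} gives $\rho r\lesssim r/(np)\to0$. Otherwise it gives
\[
 \rho u\lesssim\frac{r^2}{np\log(1/p)}\to0,
\]
as one sees by treating $p\le n^{-1/2}$ and $p>n^{-1/2}$ separately.
Since $\rho\sqrt u\le\sqrt{\rho u}$, the second term of the coherence tends to zero in both cases.

Consider next the kernel itself. We always have $\|k[Y_1,\dots,Y_r]\|\le r$, which is $o(\sigma)$ if
$p>n^{-1/2}$. So let $p\le n^{-1/2}$. If $d\le\log n$, then $\theta_1\gtrsim np\gg r$ by \eqref{eq:taubar}.
If $d>\log n$, then \eqref{eq:tau} gives $d\tau^2\gtrsim\log n$ for large $n$.
Each edge among the $r$ points corresponds to an entry of $\Gamma$ of size at least $\tau$. Hence
\begin{align*}
 \|k[Y_1,\dots,Y_r]\|\le\frac{\|\Gamma\|_F}\tau+rp
 &\lesssim\frac r{\sqrt{d\tau^2}}+\frac{r^2}{d\tau^2}\,\tau+rp\\
 &=O\bigl(\sqrt{\log n}+\tau\log n\bigr)=o(\sigma+\theta_1).
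\end{align*}
Thus $\eps_r\to0$.

\paragraph{Step 3}
We evaluate the edges of $\Sigma$. Apart from zero, the eigenvalues of $T$ are
$\theta_j=np\,\E[g_j(\xi)\mid\xi\ge\tau]$, $j\ge1$.
The conditional law of $\xi$ is log-concave and supported in $[0,1]$.
Its second moment is therefore at most $\bar\tau$, and at most $C\bar\tau^2$ by the equivalence of moments
for log-concave laws. Also $1/(d-1)=o(\bar\tau)$. By \eqref{eq:gegen},
\begin{equation}\label{eq:higher}
 \eta\coloneqq\sup_{j\ge2}|\theta_j|\le\theta_1\bigl(\min\{1,C\bar\tau\}+o(1)\bigr).
\end{equation}
Let $H_0$ be the function minimized in the definition of $\lambda_*$. For $\omega>\theta_1$ it lies between
$\omega+\sigma^2/\omega$ and $\omega+\sigma^2/(\omega-\theta_1)$. Hence
\[
 \max\{2\sigma,\theta_1\}\le\lambda_*\le\theta_1+2\sigma,\qquad \lambda_*\asymp\Lambda.
\]
We claim that
\begin{equation}\label{eq:edges}
 \max\Sigma=(1+o(1))\lambda_*,\qquad \min\Sigma\ge-(1+o(1))\lambda_*.
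\end{equation}
By passing to subsequences, we need only consider two cases.

Suppose that $\theta_1/\sigma\to\infty$. Then \eqref{eq:edges} follows from $\|\Kf-T\|\le2\sigma$ and
\eqref{eq:higher}.

Suppose that $\theta_1/\sigma$ is bounded. Then $\bar\tau=O((np)^{-1/2})\to0$, so $\eta=o(\theta_1)$.
For large $n$ we thus have $\theta_+=\theta_1$ and $s(\{\theta_1\})=\alpha$, and the rest of $s$ lies in
$[-\eta,\eta]$. For $\omega>\theta_1$ it follows that
\[
 H(\omega+\eta)\le H_0(\omega)+\eta,\qquad H_0(\omega+\eta)\le H(\omega)+\eta.
\]
By Lemma~\ref{lem:support}, $|\max\Sigma-\lambda_*|\le\eta$. Moreover, $\min\Sigma\ge-\eta-2\sigma$.
This proves \eqref{eq:edges}.

\paragraph{Step 4}
The matrix $A+pI$ is the sum of $K$ and a positive semidefinite matrix of rank one. By interlacing,
\[
 \lambda_2(K)\le\lambda_2(A)+p\le\lambda_1(K),\qquad \lambda_n(A)+p\ge\lambda_n(K).
\]
The theorem now follows from Theorem~\ref{thm:hom}(i), (ii) and \eqref{eq:edges}. \qed

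\subsection{Proof of Corollary~\ref{cor:rgg}}

We first show that $\theta_1/\sigma\to\gamma$.
If $d/\log(1/p)\to\infty$, then \eqref{eq:tau} and \eqref{eq:taubar} give
$\bar\tau^2\sim2\log(1/p)/d$. The claim follows because $\theta_1^2/\sigma^2\sim np\bar\tau^2$.
Along a subsequence on which $d/\log(1/p)$ is bounded, we have $\gamma=\infty$, and $\bar\tau$ is bounded
below by \eqref{eq:taubar}. So $\theta_1/\sigma\to\infty$ there as well.

By \eqref{eq:taubar}, $\alpha/\sigma^2\lesssim p\log(1/p)\to0$. For $\omega>\theta_1$ we have
\[
 H_0(\omega)\ge\omega+\frac{\sigma^2}\omega,\qquad
 H_0(\omega+\sqrt\alpha)\le\omega+\frac{\sigma^2}\omega+2\sqrt\alpha.
\]
Hence $\lambda_*=\inf_{\omega>\theta_1}(\omega+\sigma^2/\omega)+o(\sigma)$, and part (i) follows from
Theorem~\ref{thm:rgg}.

For (ii), note that $\Lambda\asymp\sigma\asymp\theta_1$, with constants depending on $\gamma$.
By \eqref{eq:higher}, for large $n$ the eigenspace of $\theta_1$ has the orthonormal basis
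$x\mapsto\sqrt d\,x_a$, $a\in[d]$. Thus
\[
 \hat\mu_{\theta_1}(D)=n^{-1}\|\mathbf 1_D(K)\mathbf X\|_F^2.
\]
Rescale so that $\sigma=1$. Then $s\to\delta_0$ weakly.
For $\operatorname{Im}z>0$, the numbers $\omega(z)$ are bounded and satisfy
$\operatorname{Im}\omega(z)\ge\operatorname{Im}z$. By \eqref{eq:scalar}, they converge to the solution
$\omega_0(z)$ of $\omega_0+1/\omega_0=z$ in the upper half-plane.
So $\mu_{\theta_1}$ converges to the law with Stieltjes transform $(\omega_0(z)-\gamma)^{-1}$.
Outside $[-2,2]$, the only singularity of this function is a pole at $\gamma+\gamma^{-1}$, with residue
$1-\gamma^{-2}$. Part (ii) follows from Theorem~\ref{thm:hom}(iii). \qed

\clearpage
\end{document}
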